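\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\mathbf e_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\vh}{\mathbf h}
\newcommand{\vj}{\mathbf j}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}

\begin{document}

\title[Weil Sums and Additive Energy]
{Weil Sums over Small Subgroups via Additive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Ostafe, Shparlinski and Voloch on
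Weil sums over subgroups of $\F_p^*$ of order at least $p^{3/7+\eps}$.
A power substitution reduces the problem to the classical bound on the
additive energy of a subgroup, so that no irreducibility results and no
point counts on curves of high degree are required. For binomials the
argument also gives a stronger estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Throughout, $p$ is a prime and $\cG\subseteq\F_p^*$ is a multiplicative
subgroup of order $\tau$. For $f\in\F_p[X]$ of degree $n\ge1$ we study
\[
S(\cG;f)=\sum_{x\in\cG}\ep(f(x)),\qquad \ep(z)=\exp(2\pi iz/p).
\]
We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$. Unless we say otherwise,
$c$ depends on $n$ alone.

Weil's theorem~\cite{Weil}, applied to $f(X^{(p-1)/\tau})$, gives
\begin{equation}\label{eq:Weil}
S(\cG;f)\ll p^{1/2},
\end{equation}
which says nothing when $\tau\le p^{1/2}$. For linear $f$ this barrier was
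passed by Shparlinski~\cite{Shp}, and stronger results followed
in~\cite{BGK,HBK,Kon,Shkr}. For general $f$, Bourgain~\cite{Bou} used
sum-product estimates to save an unspecified power of $p$ as soon as
$\tau\ge p^{\eps}$.

An explicit saving for $\tau\ge p^{3/7+\eps}$ is due to Ostafe,
Shparlinski and Voloch~\cite{OSV2}, who built on their work on Kloosterman
sums~\cite{OSV1}. They follow Bourgain's induction on the number of
monomials, which is also described in~\cite[Section~4.4]{Gar} and has
since been applied to sparse polynomials in~\cite{BhSh}. Most of their
effort goes into the basis of this induction, namely the bound
\begin{equation}\label{eq:OSV}
S(\cG;aX^m+bX^n)\ll\tau^{20/27}p^{1/9}.
\end{equation}
To obtain it, they show, by analysing singularities and Kummer covers,
that for coprime $m$ and $n$ the curves
\[
(X^{sm}+Y^{sm}-A)^n=(X^{sn}+Y^{sn}-B)^m,\qquad s=(p-1)/\tau,
\]
are absolutely irreducible for generic $(A,B)$. They then apply Voloch's
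bound~\cite{Vol} for points on curves of high degree, and treat the
exceptional pairs $(A,B)$ separately. Our aim is to prove their theorem,
with the same range and the same exponents, without any of these steps.

\subsection{Approach}

If $x\in\cG$ and $j\ge1$, then $hx^j$ runs over $\cG$ together with $h$.
So $S(\cG;f)$ is the sum of $\ep(f(hx^j))$ over $h\in\cG$. The standard
argument uses this with $j=1$. We use two different values of $j$ at once.

For $f(X)=aX^m+bX^n$, the polynomials
\[
f(gX^m)=ag^mX^{m^2}+bg^nX^{mn},\qquad
f(hX^n)=ah^mX^{mn}+bh^nX^{n^2}
\]
share the exponent $mn$. Hence sums of such polynomials are trinomials,
which can be estimated on average by the method of Mordell~\cite{Mor}.
We then need to know how often two of these sums coincide. The
coefficients of $X^{m^2}$ and $X^{n^2}$ give two \emph{linear} equations
in subgroups, in disjoint sets of variables. The coefficient of $X^{mn}$
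saves a further factor $\tau$ by homogeneity. This count,
Lemma~\ref{lem:key}, replaces the study of curves in~\cite{OSV2}. To our
knowledge, this use of unequal powers is new. The passage from binomials
to arbitrary polynomials is the induction of~\cite{Bou,OSV2}, with
Mordell's mean value in place of the sixth moment bound of~\cite{OSV2}.

Apart from~\eqref{eq:Weil}, which serves only to discard large subgroups,
we quote two results: B\'ezout's inequality, and the bound of Heath-Brown
and Konyagin~\cite{HBK} for the equation $u_1+u_2=u_3+u_4$ in a subgroup.
The latter belongs to the theory of linear sums. It comes from the same
application of Stepanov's method as the linear bound of~\cite{Shkr},
which is quoted in~\cite{OSV2} alongside~\cite{Vol}.

\subsection{Main result}

Since $\tau<p$, only $0<\eps<4/7$ is relevant. As in~\cite{OSV2}, put
$\eta_1=\eta_2=7\eps/27$ and, for $r\ge3$,
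\begin{equation}\label{eq:eta}
\kappa_r=\left\lceil\frac{r-2-7\eps/3}{2\eta_{r-1}}+3\right\rceil,
\qquad \eta_r=\frac{7\eps}{18\kappa_r}.
\end{equation}
The following is~\cite[Theorem~1.1]{OSV2}.

\begin{thm}\label{thm:main}
If $\tau\ge p^{3/7+\eps}$, then every $f\in\F_p[X]$ of degree $n\ge1$
satisfies
\[
S(\cG;f)\ll\tau p^{-\eta_n}.
\]
\end{thm}

We deduce it from a sharper form of~\eqref{eq:OSV}.

\begin{thm}\label{thm:binom}
For $n>m\ge1$ and $(a,b)\in\F_p^2\setminus\{(0,0)\}$ we have
\[
S(\cG;aX^m+bX^n)\ll\tau^{17/24}p^{1/8}.
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:binom} saves the factor $(\tau^7/p^3)^{1/24}$ over the
trivial bound, while~\eqref{eq:OSV} saves $(\tau^7/p^3)^{1/27}$.
\end{rem}

\begin{rem}
As in~\cite{OSV2}, the proof gives Theorem~\ref{thm:main} with $\eta_r$ in
place of $\eta_n$ when $f$ has $r$ non-constant terms.
\end{rem}

\section{Background on equations in subgroups}\label{sec:back}

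For positive integers $e_1<\dots<e_r$, let $Q_k(e_1,\dots,e_r)$ count the
solutions in $\cG^{2k}$ of
\[
x_1^{e_i}+\dots+x_k^{e_i}=y_1^{e_i}+\dots+y_k^{e_i},\qquad i=1,\dots,r.
\]
In this section the implied constants depend only on the largest exponent
involved.

\subsection{Additive energy}

We recall~\cite[Lemma~3]{HBK}.

\begin{lem}\label{lem:HBK}
If $\cH\subseteq\F_p^*$ is a subgroup with $\#\cH<p^{2/3}$, then the
equation $u_1+u_2=u_3+u_4$ has $O((\#\cH)^{5/2})$ solutions in $\cH^4$.
\end{lem}

The map $x\mapsto x^e$ is at most $e$-to-one and sends $\cG$ onto a
subgroup of $\cG$. Therefore
\begin{equation}\label{eq:energy}
Q_2(e)\ll\tau^{5/2}\qquad\text{for }\tau<p^{2/3}.
\end{equation}

\subsection{Fibres of power sums}

B\'ezout's inequality states that polynomials
$P_1,\dots,P_\ell\in\F_p[X_1,\dots,X_\ell]$ have at most
$\deg P_1\cdots\deg P_\ell$ common zeros in $\F_p^\ell$ at which their
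Jacobian determinant is nonzero; see~\cite{Woo1} for an elementary proof.
It has the following standard consequence.

\begin{lem}\label{lem:fibres}
Let $1\le e_1<\dots<e_\ell<p$. There is a set $\Omega\subseteq\cG^\ell$
with $\#(\cG^\ell\setminus\Omega)\ll\tau^{\ell-1}$ on which the map
\[
\vx\mapsto\bigl(x_1^{e_i}+\dots+x_\ell^{e_i}\bigr)_{i=1}^{\ell}
\]
takes each value $O(1)$ times.
\end{lem}

\begin{proof}
The Jacobian $\det(e_iX_j^{e_i-1})$ contains the monomial
$\prod_iX_i^{e_i-1}$ with coefficient $e_1\cdots e_\ell\ne0$. Being a
nonzero polynomial of degree $O(1)$, it vanishes at $O(\tau^{\ell-1})$
points of $\cG^\ell$. Let $\Omega$ consist of the other points and apply
B\'ezout's inequality.
\end{proof}

\begin{cor}\label{cor:Q2}
For $1\le m<n<p$ we have $Q_2(m,n)\ll\tau^2$.
\end{cor}

\begin{proof}
Take $\Omega\subseteq\cG^2$ from Lemma~\ref{lem:fibres} and consider a
solution $(\vx,\vy)$. If one of $\vx,\vy$ lies in $\Omega$, the other
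determines it up to $O(1)$ choices. There are $O(\tau^2)$ pairs with
neither in $\Omega$.
\end{proof}

This corollary is well known; see~\cite{Woo2} for a much more precise and
general result.

\section{Exponential sums and systems of diagonal equations}

\subsection{Exponential sums and power substitutions}

It is convenient to normalise the sums and write
\[
\sigma(f)=\tau^{-1}S(\cG;f).
\]
For a finite set $\cE$ of positive integers, $\cV(\cE)$ denotes the
$\F_p$-span of the monomials $X^e$, $e\in\cE$. Given $f$ and a vector
$\vj=(j_1,\dots,j_k)$ of positive integers, we put
\[
F_\vh(X)=f(h_1X^{j_1})+\dots+f(h_kX^{j_k}),\qquad\vh\in\cG^k,
\]
and
\[
\rho(f;\vj)=\tau^{-2k}\,
\#\{(\vh,\vh')\in\cG^k\times\cG^k:~F_\vh=F_{\vh'}\text{ in }\F_p[X]\}.
\]

For $\vj=(1,\dots,1)$ the next lemma is a form of a familiar inequality,
see~\cite{Bou,Kon} and~\cite[Lemma~3.1]{OSV2}. Allowing other $\vj$
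costs nothing.

\begin{lem}\label{lem:subst}
Suppose that all $F_\vh$ lie in $\cV(\cE)$, where $\#\cE=d$ and
$\max\cE<p$. Then for every integer $\ell$ with $1\le\ell\le d$,
\[
|\sigma(f)|^{2k\ell}\ll p^d\tau^{-\ell}\rho(f;\vj)+\tau^{-2}.
\]
The implied constant depends only on $\max\cE$.
\end{lem}

\begin{proof}
For each $x\in\cG$, the average of $\ep(F_\vh(x))$ over $\vh\in\cG^k$
equals $\sigma(f)^k$. Averaging over $x$ gives
$\sigma(f)^k=\tau^{-k}\sum_\vh\sigma(F_\vh)$, and so by convexity
\begin{equation}\label{eq:convex}
|\sigma(f)|^{k\ell}\le\sum_{F\in\cV(\cE)}\mu(F)|\sigma(F)|^\ell,
\qquad \mu(F)=\tau^{-k}\#\{\vh:~F_\vh=F\}.
\end{equation}
Note that $\sum_F\mu(F)=1$ and $\sum_F\mu(F)^2=\rho(f;\vj)$.

Take $\Omega$ from Lemma~\ref{lem:fibres}, applied to any $\ell$ elements
of $\cE$. Then $\sigma(F)^\ell=W(F)+O(\tau^{-1})$, where
\[
W(F)=\tau^{-\ell}\sum_{\vx\in\Omega}\ep(F(x_1)+\dots+F(x_\ell)).
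\]
By orthogonality, $\sum_{F\in\cV(\cE)}|W(F)|^2$ is $p^d\tau^{-2\ell}$
times the number of pairs in $\Omega^2$ whose $e$th power sums agree for
all $e\in\cE$. There are $O(\tau^\ell)$ such pairs.
Hence~\eqref{eq:convex} and the Cauchy inequality give
\[
|\sigma(f)|^{k\ell}\ll\sum_{F\in\cV(\cE)}\mu(F)|W(F)|+\tau^{-1}
\ll\bigl(\rho(f;\vj)\,p^d\tau^{-\ell}\bigr)^{1/2}+\tau^{-1}.
\qedhere
\]
\end{proof}

\subsection{A system of equations in eight variables}

We now come to the central step.

\begin{lem}\label{lem:key}
Let $f(X)=aX^m+bX^n$ with $a,b\in\F_p^*$ and $1\le m<n<p$. If
$\tau<p^{2/3}$, then
\[
\rho(f;(m,m,n,n))\ll\tau^{-4}.
\]
\end{lem}

\begin{proof}
In this case
\begin{equation}\label{eq:trinom}
\begin{split}
F_\vh(X)={}&a(h_1^m+h_2^m)X^{m^2}+b(h_3^n+h_4^n)X^{n^2}\\
&+\bigl(b(h_1^n+h_2^n)+a(h_3^m+h_4^m)\bigr)X^{mn}.
\end{split}
\end{equation}
Write $\vx=(h_1,h_2,h_1',h_2')$, $\vy=(h_3,h_4,h_3',h_4')$ and
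\[
D_e(\vx)=x_1^e+x_2^e-x_3^e-x_4^e.
\]
Then $F_\vh=F_{\vh'}$ is equivalent to
\begin{equation}\label{eq:syst}
D_m(\vx)=0,\qquad D_n(\vy)=0,\qquad bD_n(\vx)+aD_m(\vy)=0.
\end{equation}
We must show that this system has $O(\tau^4)$ solutions in $\cG^8$.

In a solution with $D_n(\vx)=0$ we also have $D_m(\vy)=0$. By
Corollary~\ref{cor:Q2}, there are $Q_2(m,n)^2\ll\tau^4$ such solutions.

Now consider the pairs $(\vx,\vy)$ that have $D_n(\vx)\ne0$ and satisfy
the first two equations of~\eqref{eq:syst}. By~\eqref{eq:energy}, there
are at most $Q_2(m)Q_2(n)\ll\tau^5$ of them. They split into $O(\tau^4)$
orbits $\{(g\vx,\vy):~g\in\cG\}$, each of size $\tau$. Along an orbit the
third equation reads
\[
g^n\,bD_n(\vx)+aD_m(\vy)=0,
\]
which holds for at most $n$ values of $g$. So these pairs also contribute
$O(\tau^4)$ solutions.
\end{proof}

\subsection{Bounds on monomial and binomial sums}

\begin{proof}[Proof of Theorem~\ref{thm:binom}]
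With $f(X)=aX^m+bX^n$, the claim is
\begin{equation}\label{eq:24}
|\sigma(f)|^{24}\ll p^3\tau^{-7}.
\end{equation}
This is trivial if $p\le n^2$ or $\tau\le p^{3/7}$, and it follows
from~\eqref{eq:Weil} if $\tau\ge p^{3/5}$. So let $p>n^2$ and
$p^{3/7}<\tau<p^{3/5}$.

If $ab\ne0$, we apply Lemma~\ref{lem:subst} with $\vj=(m,m,n,n)$ and
$\ell=3$. By~\eqref{eq:trinom} we may take $\cE=\{m^2,mn,n^2\}$, and
Lemma~\ref{lem:key} yields
\[
|\sigma(f)|^{24}\ll p^3\tau^{-3}\tau^{-4}+\tau^{-2}\ll p^3\tau^{-7}.
\]

If $f$ is a monomial of degree $e$, we take $\vj=(1,1)$, $\cE=\{e\}$ and
$\ell=1$. Then $\rho(f;\vj)=\tau^{-4}Q_2(e)\ll\tau^{-3/2}$, so
$|\sigma(f)|^4\ll p\tau^{-5/2}$. Hence
$|\sigma(f)|^{24}\ll p^6\tau^{-15}\le p^3\tau^{-7}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries and the basis of induction}

We may assume that $p>n$ and $f(0)=0$.

The sequence $\eta_r$ is positive and non-increasing. Indeed,
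\[
\kappa_3=\lceil27/(14\eps)-3/2\rceil\ge2
\]
gives $0<\eta_3\le\eta_2$. For $r\ge4$ we have $r-2-7\eps/3>0$, so
$0<\eta_{r-1}\le\eta_{r-2}$ implies $\kappa_r\ge\kappa_{r-1}$.

In particular, the theorem follows from~\eqref{eq:Weil} when
$\tau\ge p^{1/2+7\eps/27}$. Otherwise $3/7+\eps<1/2+7\eps/27$, so we may
assume that
\begin{equation}\label{eq:small}
\eps<27/280<1/10.
\end{equation}

We show by induction on $r\le n$ that
\begin{equation}\label{eq:ind}
|\sigma(f)|\le C_rp^{-\eta_r}
\end{equation}
for all nonzero $f\in\cV(\{1,\dots,n\})$ with at most $r$ monomials, where
$C_r\ge1$ depends only on $n$. For $r\le2$ this follows
from~\eqref{eq:24}, which gives $\sigma(f)\ll p^{-7\eps/24}$.

\subsection{Inductive step}

Let $r\ge3$. As $\eta_r\le\eta_{r-1}$, we may suppose that $f$ has exactly
$r$ monomials, of degrees $e_1<\dots<e_r$. Set $k=2\kappa_r$, let
$\vj=(1,\dots,1)$ have length $k$, and put
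$\cV=\cV(\{e_1,\dots,e_{r-1}\})$. Dropping one equation and using
orthogonality, we get
\[
\rho(f;\vj)=\frac{Q_k(e_1,\dots,e_r)}{\tau^{2k}}
\le\frac{Q_k(e_1,\dots,e_{r-1})}{\tau^{2k}}
=p^{1-r}\sum_{F\in\cV}|\sigma(F)|^{2k}.
\]
Likewise,
\[
p^{1-r}\sum_{F\in\cV}|\sigma(F)|^2
=\frac{Q_1(e_1,\dots,e_{r-1})}{\tau^2}\le\frac n\tau.
\]
We separate $F=0$ and apply the induction hypothesis to all other $F$.
This gives
\[
\rho(f;\vj)\le p^{1-r}+nC_{r-1}^{2k}\,p^{-(2k-2)\eta_{r-1}-3/7-\eps}.
\]
Since $2k-2\ge4(\kappa_r-3)$, we see from~\eqref{eq:eta}
and~\eqref{eq:small} that
\[
(2k-2)\eta_{r-1}+\frac37+\eps
\ge2(r-2)+\frac37-\frac{11\eps}{3}\ge r-1.
\]
Thus $\rho(f;\vj)\ll C_{r-1}^{2k}p^{1-r}$. Now Lemma~\ref{lem:subst}, with
$\cE=\{e_1,\dots,e_r\}$ and $\ell=3$, shows that
\[
|\sigma(f)|^{6k}\ll C_{r-1}^{2k}\,p\tau^{-3}
\le C_{r-1}^{2k}\,p^{-2/7-3\eps}\le C_{r-1}^{2k}\,p^{-14\eps/3},
\]
where we have used $\tau^{-2}\le p\tau^{-3}$ and then~\eqref{eq:small}.
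Finally, $14\eps/3=6k\eta_r$ by~\eqref{eq:eta}. Taking the $6k$th root we
obtain~\eqref{eq:ind}, with $C_r$ depending only on $n$. \qed

\section{Comments}

Nothing in this section is needed for Theorems~\ref{thm:main}
and~\ref{thm:binom}.

With more values of $j$, Lemma~\ref{lem:subst} turns any power saving for
linear sums into one for polynomials of fixed degree, without induction.
Let $f$ have degree $n$ and $f(0)=0$. Suppose that $p$ is large and that,
for fixed $\vartheta,\delta>0$,
\[
\tau\ge p^{\vartheta}\qquad\text{and}\qquad
\max_{a\in\F_p^*}|\sigma(aX^n)|\le p^{-\delta}.
\]
The second condition concerns linear sums over the group of $n$th powers
in $\cG$. Put $t=\lceil1/\delta\rceil$. By orthogonality,
$h_1^n+\dots+h_t^n$ takes each value at most $2\tau^t/p$ times on $\cG^t$.

Let $q_1,\dots,q_w$ be the primes up to $n$, and let $\vj$ list each
element of
\[
\cJ_L=\{q_1^{\alpha_1}\cdots q_w^{\alpha_w}:~0\le\alpha_1,\dots,\alpha_w<L\}
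\]
exactly $t$ times. Then $k=tL^w$ and $F_\vh\in\cV(\cJ_{L+n})$. Prescribe
$F_\vh$ and go through $j\in\cJ_L$ in decreasing order. Once the variables
attached to larger elements are chosen, the coefficient of $X^{jn}$
determines the sum of the $n$th powers of the $t$ variables attached
to~$j$. Hence $\rho(f;\vj)\le(2/p)^{L^w}$, and Lemma~\ref{lem:subst} with
$\ell=d=(L+n)^w$ gives
\[
|\sigma(f)|^{2kd}\ll p^{(1-\vartheta)(L+n)^w-L^w}+\tau^{-2},
\]
with a constant depending on $n$ and $L$. The exponent of $p$ is negative
when $L$ is large in terms of $n$ and $\vartheta$. By~\cite{BGK}, a
suitable $\delta$ exists for every $\vartheta>0$. So the fixed-degree case
of Bourgain's theorem~\cite{Bou} follows from the linear case, with a
saving that is explicit in $n$, $\vartheta$ and $\delta$.

On the other hand, our argument does not recover the bound of~\cite{OSV1}
for Kloosterman sums over $\cG$. They correspond to $(m,n)=(-1,1)$, for
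which the exponents $m^2$ and $n^2$ in~\eqref{eq:trinom} coincide. It would
be interesting to know whether these sums, too, can be estimated through
Lemma~\ref{lem:HBK}.

\end{document}
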